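\documentclass[11pt]{article}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\mathrm{div}\,}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\numberwithin{equation}{section}

\begin{document}

\title{On the box-counting dimension of the singular set of the 3D Navier-Stokes equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Wang and Wu \cite{WW} that the space-time singular set of a suitable weak solution to the 3D Navier-Stokes equations has upper box dimension at most $135/104(\approx1.298)$. The proof yields $35/27(\approx1.296)$. It consists of one application of the local energy inequality and one splitting of the solution at a fixed time. There is no iteration over scales, and the only regularity theorem quoted is the classical criterion for $|u|^{3}+|\Pi|^{3/2}$.
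\end{abstract}

\section{Introduction}\label{sec1}

This note deals with the incompressible Navier-Stokes equations
\begin{equation}\label{NS}
u_{t}-\Delta u+u\cdot\nabla u+\nabla\Pi=0,\qquad \Div u=0\qquad\text{in }\R^{3}\times(0,T),
\end{equation}
for a velocity $u$ and a pressure $\Pi$, where $T<\infty$.

Weak solutions of finite energy exist for all time by the work of Leray \cite{Leray}. Call a point regular if $u$ is essentially bounded near it, and let $\mathcal{S}$ be the set of all other points of $\R^{3}\times(0,T)$. Scheffer \cite{Scheffer} began the study of $\mathcal{S}$ for solutions obeying a local energy inequality, now called suitable weak solutions. Caffarelli, Kohn and Nirenberg \cite{CKN} showed that its one-dimensional parabolic Hausdorff measure vanishes.

Less is known about the box dimension of $\mathcal{S}$. The classical $\varepsilon$-regularity criterion, in the form due to Lin \cite{Lin} and Ladyzhenskaya and Seregin \cite{LS}, gives the bound $5/3$, as Robinson and Sadowski \cite{RS} observed. This was lowered to $135/82$ by Kukavica \cite{Kukavica}, to $45/29$ by Kukavica and Pei \cite{KP}, to $95/63$ by Koh and Yang \cite{KY}, and to $135/104$ by Wang and Wu \cite{WW}. (Later papers quote \cite{WW} with the slightly larger value $360/277$.) The last two proofs iterate a pressure estimate through many intermediate scales and then optimize several parameters.

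Further progress came from the stronger $\varepsilon$-regularity criteria of Guevara and Phuc \cite{GP} and of He, Wang and Zhou \cite{HWZ}. These led to the bounds $975/758$ in \cite{RWW}, $2400/1903$ in \cite{HWZ}, $7/6$ in Wang and Yang \cite{WY}, and recently $15/13$ in Lu, Chi and Ren \cite{LCR}. The simplest proof known to us is that of \cite{WY}. It passes between just two scales, but it depends on the criterion of \cite{HWZ}, which is itself deduced, through an iteration lemma, from a refinement \cite{CV,GP} of the classical criterion.

Our aim is a simple proof of the theorem of \cite{WW}, not a new record. We show that it follows from the classical criterion in one step.

\begin{definition}\label{defbox}
For $X\subset\R^{3}\times\R$, let $N(X,\epsilon)$ be the least number of balls of radius $\epsilon$ that cover $X$, in the parabolic metric $\max\{|x-y|,|t-s|^{1/2}\}$. The upper box dimension of $X$ is
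$$
d_{\rm box}(X)=\limsup_{\epsilon\to0}\frac{\log N(X,\epsilon)}{\log(1/\epsilon)}.
$$
\end{definition}

\begin{theorem}\label{the1.1}
Let $(u,\Pi)$ be a suitable weak solution to \eqref{NS}. For every $\delta>0$, the set $\mathcal{S}_{\delta}=\mathcal{S}\cap\{t\geq\delta\}$ satisfies
$$
d_{\rm box}(\mathcal{S}_{\delta})\leq\frac{35}{27}<\frac{135}{104}.
$$
\end{theorem}

\begin{remark}
A parabolic ball of radius $\epsilon\leq1$ lies in a Euclidean ball of radius $2\epsilon$, so the bound also holds for the Euclidean box dimension. The condition $t\geq\delta$ keeps the cylinders of the covering argument inside the domain of the solution. The proof in \cite{WW} needs it for the same reason and leaves it tacit.
\end{remark}

Theorem \ref{the1.1} is a consequence of the following criterion. The notation is collected at the end of the section.

\begin{theorem}\label{the1.2}
There is an absolute constant $\varepsilon_{1}\in(0,1)$ with the following property. Let $(u,\Pi)$ be a suitable weak solution to \eqref{NS}, let $0<\rho\leq1$, and let $z_{0}=(x_{0},t_{0})$ with $\rho^{2}<t_{0}<T$. If
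\begin{equation}\label{cond}
\iint_{Q(z_{0},\rho)}|\nabla u|^{2}+|u|^{10/3}+|\Pi-\overline{\Pi}_{B(x_{0},\rho)}|^{5/3}+|\nabla\Pi|^{5/4}\,dxdt<\varepsilon_{1}\rho^{35/27},
\end{equation}
then $z_{0}$ is a regular point.
\end{theorem}

\begin{remark}
The integrand is that of \cite[Theorem 1.2]{WW}, where the power of $\rho$ is $135/104$. Since $\rho^{135/104}\leq\rho^{35/27}$, we recover that regularity criterion as well.
\end{remark}

\begin{remark}
The iteration can be dropped for the following reason. The pressure lemma used in \cite{WW}, taken from \cite{Seregin}, bounds the pressure on a small cylinder by the integral of $|u|^{3}$ over a larger one. This loses too much unless the two radii are close. We remove the mean of $u$ \emph{before} splitting the pressure, and we measure the non-harmonic part in $L^{9/5}$ instead of $L^{3/2}$. That part then obeys the same bound as the oscillation of $u$ on every smaller ball, so no intermediate scale is needed.
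\end{remark}

\begin{remark}
The individual devices are known. Trading a non-scale-invariant hypothesis for smallness at a smaller scale goes back to \cite{Kukavica}, and the use of $\nabla\Pi\in L^{5/4}$ to \cite{KP}. The advantage of an interpolation inequality that is linear in the dissipation was pointed out in \cite{WW}. Splitting the pressure by means of the mean-free velocity is standard, and is done for $\nabla\Pi$ in \cite{WY}, the closest earlier argument. Treating $|u|^{2}+2\Pi$ as a single function in the energy inequality is an idea of \cite{GP}, and absorption of the flux into the energy occurs in \cite{GP,HWZ}. What we add is a way of combining these that reaches the classical criterion directly.
\end{remark}

We deduce Theorem \ref{the1.1} by the usual covering argument.

\begin{proof}[Proof of Theorem \ref{the1.1}]
Let $0<\rho<\min\{1,\sqrt{\delta}\}$, and let $z_{1},\dots,z_{n}\in\mathcal{S}_{\delta}$ have mutual parabolic distances at least $2\rho$. The cylinders $Q(z_{i},\rho)$ are disjoint, and \eqref{cond} fails on each of them. Since $\|\Pi-\overline{\Pi}_{B}\|_{L^{5/3}(B)}\leq2\|\Pi\|_{L^{5/3}(B)}$ for every ball $B$, summation gives
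$$
n\,\varepsilon_{1}\rho^{35/27}\leq4\int_{0}^{T}\!\!\int_{\R^{3}}|\nabla u|^{2}+|u|^{10/3}+|\Pi|^{5/3}+|\nabla\Pi|^{5/4}\,dxdt=:M.
$$
Here $M<\infty$ by \eqref{global} below. For a maximal family of such points, the balls of radius $2\rho$ centred at the $z_{i}$ cover $\mathcal{S}_{\delta}$. Hence $N(\mathcal{S}_{\delta},2\rho)\leq M\varepsilon_{1}^{-1}\rho^{-35/27}$.
\end{proof}

Section \ref{sec2} recalls the definition of suitable weak solutions and proves the two estimates that we need. They are combined in Section \ref{sec3} to give Theorem \ref{the1.2}.

\medskip
\noindent{\bf Notations:} $B(x,r)$ is the open ball in $\R^{3}$ with centre $x$ and radius $r$, and $Q(z,r)=B(x,r)\times(t-r^{2},t)$ for $z=(x,t)$. We omit the centre when it is the origin. The spatial mean of $f$ over a ball $B$ is $\overline{f}_{B}$, and $\overline{f}_{r}=\overline{f}_{B(r)}$. The Riesz transforms are $R_{i}$, so that $R_{i}R_{j}=\partial_{i}\partial_{j}(-\Delta)^{-1}$. Repeated indices are summed, and $C$ denotes absolute constants.

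\section{Preliminaries}\label{sec2}

Throughout, we write $H=|u|^{2}+2\Pi$.

\begin{definition}\label{defsws}
Let $I$ be a bounded open interval. A suitable weak solution on $\R^{3}\times I$ is a distributional solution $(u,\Pi)$ of the Navier-Stokes equations such that
\begin{enumerate}[(1)]
\item $u\in L^{\infty}(I;L^{2}(\R^{3}))$, $\nabla u\in L^{2}(\R^{3}\times I)$ and $\Pi\in L^{3/2}(\R^{3}\times I)$;
\item for every non-negative $\phi\in C_{0}^{\infty}(\R^{3}\times I)$ and a.e. $t\in I$,
\begin{multline}\label{loc}
\int_{\R^{3}}|u|^{2}\phi(x,t)\,dx+2\iint_{s<t}|\nabla u|^{2}\phi\,dxds\\
\leq\iint_{s<t}|u|^{2}(\partial_{s}\phi+\Delta\phi)+H\,u\cdot\nabla\phi\,dxds.
\end{multline}
\end{enumerate}
\end{definition}

The divergence of the equation is $-\Delta\Pi=\partial_{i}\partial_{j}(u_{i}u_{j})$. Thus $\Pi=R_{i}R_{j}(u_{i}u_{j})$ for a.e. $t$, because the difference is harmonic and lies in $L^{3/2}(\R^{3})$. Sobolev's and Young's inequalities give
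\begin{equation}\label{young}
\|u\|_{L^{10/3}(\R^{3})}^{10/3}\leq C\|u\|_{L^{2}(\R^{3})}^{4/3}\|\nabla u\|_{L^{2}(\R^{3})}^{2},\qquad
(|u||\nabla u|)^{5/4}\leq|u|^{10/3}+|\nabla u|^{2}.
\end{equation}
By the Calder\'on-Zygmund theorem, $R_{i}R_{j}$ is bounded on $L^{p}(\R^{3})$ for $1<p<\infty$. Applying this to $u_{i}u_{j}$ and to $\nabla(u_{i}u_{j})$, we obtain
\begin{equation}\label{global}
|\nabla u|^{2}+|u|^{10/3}+|\Pi|^{5/3}+|\nabla\Pi|^{5/4}\in L^{1}(\R^{3}\times I).
\end{equation}

In the rest of this section, $(u,\Pi)$ is a suitable weak solution with $I\supset[-1,0]$. We put
$$
B=B(1/2),\qquad g(t)=\|u(t)\|_{L^{10/3}(B(1))}^{2}+\|(\Pi-\overline{\Pi}_{1})(t)\|_{L^{5/3}(B(1))}.
$$
The first lemma bounds the local energy linearly in terms of the data.

\begin{lemma}\label{energy}
We have
$$
\esssup_{-1/4<t<0}\|u(t)\|_{L^{2}(B)}\leq C\|u\|_{L^{2}(Q(1))}+C\|\nabla H\|_{L^{5/4}(Q(1))}.
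$$
\end{lemma}

\begin{proof}
Fix $\psi\in C_{0}^{\infty}(B(1)\times(-1,1))$ with $\psi=1$ on $Q(1/2)$, and let
$$
a=\esssup_{-1<t<0}\|(\psi u)(t)\|_{L^{2}(\R^{3})}<\infty.
$$
We use \eqref{loc} with $\phi=\psi^{2}$ and $t<0$; the values of $\phi$ at positive times play no role. As $\Div u=0$, we may replace $H$ by $H-\overline{H}_{1}$. Since $|u\cdot\nabla\phi|\leq C|\psi u|$, the Cauchy-Schwarz inequality in $x$ gives
$$
a^{2}\leq C\|u\|_{L^{2}(Q(1))}^{2}+Ca\int_{-1}^{0}\|H-\overline{H}_{1}\|_{L^{2}(B(1))}\,ds.
$$
The last integral is at most $C\|\nabla H\|_{L^{5/4}(Q(1))}$, by the Poincar\'e-Sobolev inequality (note that $2<15/7=(5/4)^{*}$) and H\"older's inequality in time. Solving the quadratic inequality for $a$ proves the lemma.
\end{proof}

The second lemma treats velocity and pressure together at a fixed time.

\begin{lemma}\label{split}
For a.e. $t\in(-1,0)$ and all $0<r\leq1/4$,
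$$
\int_{B(r)}|u|^{3}+|\Pi-\overline{\Pi}_{r}|^{3/2}\,dx
\leq C\Big(r^{1/2}\|u\|_{L^{2}(B)}\|\nabla u\|_{L^{2}(B)}^{2}+r^{3}\|u\|_{L^{2}(B)}^{3}+r^{9/2}g^{3/2}\Big).
$$
\end{lemma}

\begin{proof}
Set
$$
v=u-\overline{u}_{B},\qquad P=R_{i}R_{j}(\mathbf{1}_{B}v_{i}v_{j}),\qquad h=\Pi-\overline{\Pi}_{1}-P.
$$
The Calder\'on-Zygmund theorem gives
\begin{equation}\label{CZ}
\|P\|_{L^{p}(\R^{3})}\leq C_{p}\|v\|_{L^{2p}(B)}^{2},\qquad1<p<\infty.
\end{equation}
We use H\"older's inequality on $B(r)$, then \eqref{CZ} with $p=9/5$, and then $\|v\|_{L^{18/5}}^{3}\leq\|v\|_{L^{2}}\|v\|_{L^{6}}^{2}$ with the Poincar\'e-Sobolev inequality. The result is
\begin{equation}\label{rough}
\int_{B(r)}|v|^{3}+|P|^{3/2}\,dx\leq Cr^{1/2}\|v\|_{L^{18/5}(B)}^{3}\leq Cr^{1/2}\|u\|_{L^{2}(B)}\|\nabla u\|_{L^{2}(B)}^{2}.
\end{equation}
Since $\Div u=0$, we have $\partial_{i}\partial_{j}(v_{i}v_{j})=\partial_{i}\partial_{j}(u_{i}u_{j})$, so $h$ is harmonic in $B$. The interior estimate for harmonic functions and \eqref{CZ} with $p=5/3$ yield
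\begin{equation}\label{smooth}
\sup_{B(1/4)}\big(|h|+|\nabla h|\big)\leq C\|h\|_{L^{5/3}(B)}\leq Cg.
\end{equation}
Let $c=\overline{\Pi}_{1}+h(0)$. On $B(r)$ we now have
$$
|u|\leq|v|+C\|u\|_{L^{2}(B)},\qquad|\Pi-c|\leq|P|+Crg.
$$
The lemma follows from \eqref{rough} and $\|\Pi-\overline{\Pi}_{r}\|_{L^{3/2}(B(r))}\leq2\|\Pi-c\|_{L^{3/2}(B(r))}$.
\end{proof}

Finally, we quote the classical criterion of \cite{Lin,LS}; see also \cite[Lemma 2.2]{ESS}. It is a local statement, so a function of time may be subtracted from the pressure.

\begin{prop}\label{classical}
There is an absolute constant $\varepsilon_{0}>0$ such that, if $0<r\leq1$ and
$$
\frac{1}{r^{2}}\iint_{Q(r)}|u|^{3}+|\Pi-\overline{\Pi}_{r}|^{3/2}\,dxdt\leq\varepsilon_{0},
$$
then $u\in L^{\infty}(Q(r/2))$.
\end{prop}

\section{Proof of Theorem \ref{the1.2}}\label{sec3}

\begin{proof}[Proof of Theorem \ref{the1.2}]
Replace $(u,\Pi)$ by the suitable weak solution
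$$
\rho\,u(x_{0}+\rho x,t_{0}+\rho^{2}t),\qquad\rho^{2}\,\Pi(x_{0}+\rho x,t_{0}+\rho^{2}t).
$$
Then $Q(z_{0},\rho)$ becomes $Q(1)$, and the four integrals in \eqref{cond} are multiplied by $\rho^{-1}$, $\rho^{-5/3}$, $\rho^{-5/3}$ and $\rho^{-5/4}$, respectively. With $K=\varepsilon_{1}^{3/10}\rho^{-1/9}$, the hypothesis and \eqref{young} give
\begin{gather*}
\|\nabla u\|_{L^{2}(Q(1))}^{2}\leq\varepsilon_{1}\rho^{8/27},\qquad
\|u\|_{L^{10/3}(Q(1))}\leq K,\qquad
\|g\|_{L^{5/3}(-1,0)}\leq2K^{2},\\
\|\nabla H\|_{L^{5/4}(Q(1))}\leq C\varepsilon_{1}^{4/5}\rho^{1/27}\leq CK.
\end{gather*}
By Lemma \ref{energy}, $\|u(t)\|_{L^{2}(B)}\leq CK$ for a.e. $t\in(-1/4,0)$.

Let $0<r\leq1/4$. H\"older's inequality gives $\int_{-r^{2}}^{0}g^{3/2}dt\leq Cr^{1/5}K^{3}$. Integrating Lemma \ref{split} over $(-r^{2},0)$ and using $r^{3}\leq r^{27/10}$, we find
$$
\frac{1}{r^{2}}\iint_{Q(r)}|u|^{3}+|\Pi-\overline{\Pi}_{r}|^{3/2}\,dxdt
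\leq C\big(r^{-3/2}K\varepsilon_{1}\rho^{8/27}+r^{27/10}K^{3}\big).
$$
Take $r=\frac14\rho^{10/81}$. The powers of $\rho$ cancel in both terms, since
$$
-\tfrac{5}{27}-\tfrac19+\tfrac{8}{27}=0\qquad\text{and}\qquad\tfrac13-\tfrac13=0.
$$
The right-hand side is therefore at most $C\varepsilon_{1}^{9/10}$, which is below $\varepsilon_{0}$ for a small absolute $\varepsilon_{1}$. By Proposition \ref{classical}, the original velocity is bounded in $Q(z_{0},\sigma)$, where $\sigma=\rho r/2$ depends only on $\rho$.

The strict inequality \eqref{cond} persists when $t_{0}$ is replaced by a slightly larger time $t_{1}<t_{0}+\sigma^{2}$. So $u$ is bounded in $Q((x_{0},t_{1}),\sigma)$, which is a neighbourhood of $z_{0}$.
\end{proof}

\begin{remark}
The proof is complete at this point. If one admits the stronger criteria used in \cite{RWW,HWZ,WY,LCR}, it becomes shorter still: Lemma \ref{energy} and $\nabla\Pi$ are no longer needed. By \cite{GP} (this is also a special case of \cite[Theorem 1.1]{HWZ}), $u$ is bounded in $Q(r/2)$ whenever
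$$
X(r)=r^{-3/2}\int_{-r^{2}}^{0}\|u\|_{L^{4}(B(r))}^{2}+\|\Pi-\overline{\Pi}_{1}\|_{L^{2}(B(r))}\,dt
$$
is below an absolute constant. For $r\leq1/4$, the splitting in Lemma \ref{split}, with \eqref{CZ} for $p=3$ and \eqref{smooth}, bounds the integrand by $Cr^{1/2}\|\nabla u\|_{L^{2}(B)}^{2}+Cr^{3/2}g$. Hence
$$
X(r)\leq Cr^{-1}\|\nabla u\|_{L^{2}(Q(1))}^{2}+Cr^{4/5}\|g\|_{L^{5/3}(-1,0)}.
$$
Assume \eqref{cond} without the term $|\nabla\Pi|^{5/4}$ and with $9/7$ in place of $35/27$. After rescaling,
$$
X(r)\leq C\varepsilon_{1}^{3/5}\big(r^{-1}\rho^{2/7}+r^{4/5}\rho^{-8/35}\big).
$$
The choice $r=\frac14\rho^{2/7}$ gives $X(r)\leq C\varepsilon_{1}^{3/5}$, and so $d_{\rm box}(\mathcal{S}_{\delta})\leq9/7$ by the same covering argument.
\end{remark}

\end{document}
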